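\documentclass[12pt,amsmath,amssymb]{revtex4}
\begin{document}

\title{Massive Vertex Operators of the Bosonic Open String at Level $N$\\ with About $\sqrt{2N}$ World-sheet Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conformal algebra of covariant vertex operators is studied at an arbitrary level $N$ of the bosonic open string. The general ansatz contains derivatives of $X^\mu$ up to order $N$. We prove that for $N\le K(K+1)/2$ every physical state has a vertex operator which satisfies the conformal algebra and contains no derivative of order above $K$. The resulting bound, about $\sqrt{2N}$, has the optimal order of growth. For $N\le325$ it is within one of the exact minimum, and equals it when $N$ is a triangular number. We also prove that for $N<(K+1)(K+2)/2$ any solution is determined by its terms with derivatives of order at most $K$.
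\end{abstract}

\maketitle

\section{Introduction}

Massive string states enter scattering amplitudes through their vertex operators. At level $N$ the covariant ansatz is a polynomial in $\partial X,\dots,\partial^NX$ times $e^{ik\cdot X}$, with one polarization tensor for each partition of $N$. Conformal invariance couples these tensors, and null states make the solutions redundant. It is therefore natural to ask how much of the ansatz is needed.

Chan and Chen \cite{CC} worked out the conformal algebra at the first massive level, $N=2$. They showed that, with a suitable ordering, it reproduces the covariant Virasoro constraints. Their solution has two features. The coefficient $\epsilon_\mu$ of $\ddot X^\mu$ is determined by the coefficient $\epsilon_{\mu\nu}$ of $\dot X^\mu\dot X^\nu$, and there is a gauge in which $\ddot X^\mu$ is absent. We extend both features to all levels, and find that the required derivative order grows only like $\sqrt N$.

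Several constructions are known at higher levels. The DDF states \cite{DDF,NG} are complete, but they depend on a null reference vector and use all $N$ derivatives. Covariant families were found in \cite{W,SY}, and Ma\~nes and Vozmediano \cite{MV} reduced the problem to oscillators transverse to the momentum. More recently, whole trajectories have been constructed by Howe duality \cite{MS,BM} and in the light-cone gauge \cite{BFP}. Closest to our question are the calculations of Kao and Lee \cite{KL,Lee}, who used null states to remove terms from vertex operators at levels four and five. For example, the spin-two and scalar states at level four can be written with $\alpha_{-1}$ and $\alpha_{-2}$ alone \cite{Lee}. We know of no earlier bound that applies to all states and grows more slowly than $N$.

Our method reduces the problem to reparametrization invariants of curves, which are known in geometry as invariant jet differentials \cite{Dem,Mer}. We show that an invariant of low weight cannot vanish on all polynomial curves of a given degree. Related finiteness theorems for modules over the Lie algebra of vector fields are proved in \cite{FF,FKK}, but are not used here.

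Section \ref{II} fixes the notation and states the results. Section \ref{III} proves the basic lemma on polynomial curves. Section \ref{IV} shows that the higher polarization tensors are determined, and section \ref{V} shows that they can be removed. Section \ref{VI} is a summary. Two auxiliary results are proved in the Appendix.

\section{Old Covariant Quantization at an Arbitrary Level}\label{II}

\subsection{Basic Notations}

We take $D=26$, $\alpha'=1/2$, $N\ge2$ and a real momentum with $k^2=2-2N$. States are polynomials in $x_n\equiv\alpha_{-n}$, and $\alpha_n$ acts as $n\partial_n\equiv n\,\partial/\partial x_n$. For $n\ge1$,
\begin{align}
L_n&=n\,k\cdot\partial_n+\frac12\sum_{j=1}^{n-1}j(n-j)\,\partial_j\cdot\partial_{n-j}+\sum_{j\ge1}(j+n)\,x_j\cdot\partial_{j+n},\label{Lp}\\
L_{-n}&=k\cdot x_n+Q_n(x)+\sum_{j\ge1}j\,x_{j+n}\cdot\partial_j,\qquad Q_n(x)\equiv\frac12\sum_{j=1}^{n-1}x_j\cdot x_{n-j}.\label{Lm}
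\end{align}
Let $F_N$ be the space of states at level $N$. The physical subspace $P_N$ consists of those annihilated by all $L_n$, $n\ge1$. A physical state is null if it is orthogonal to $P_N$. We write $F_N^K$ and $P_N^K$ for the subspaces of states that depend only on $x_1,\dots,x_K$. The coefficient of $t^n$ in a series $f$ is denoted by $[t^n]f$.

We use the no-ghost theorem \cite{NG} in the following form. The space $P_N$ is the direct sum of the null states and the span $T_N$ of the DDF states. The inner product is positive definite on $T_N$, and $\dim T_N=[t^N]\prod_{n\geq1}(1-t^n)^{-24}$.

\subsection{Vertex Operators and Conformal Algebra}

Let $Y(\psi,z)$ be the field of a state $\psi$ of conformal weight $h$, and put $V_\psi(\tau)=e^{ih\tau}Y(\psi,e^{i\tau})$. The operator product with the energy-momentum tensor gives the standard formula
\begin{equation}
[L_r,V_\psi]=e^{ir\tau}\Big[\Big(-i\frac{d}{d\tau}+rh\Big)V_\psi+\sum_{n\ge1}\binom{r+1}{n+1}V_{L_n\psi}\Big].
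\end{equation}
The binomial coefficients are linearly independent polynomials in $r$. Hence, for $\psi\in F_N$, the conformal algebra
\begin{equation}
[L_r,V_\psi]=e^{ir\tau}\Big(-i\frac{d}{d\tau}+r\Big)V_\psi\label{CA}
\end{equation}
holds if and only if $\psi\in P_N$.

For such $\psi$, the operator $V_\psi$ is obtained from $\psi\,e^{ik\cdot X}$ by the substitution
\begin{equation}
x_n\ \to\ \frac{(-i)^{n-1}}{(n-1)!}\,\partial_\tau^nX,
\end{equation}
with the divergent sums $\sum_n n^a$ replaced by $\zeta(-a)$. This is the ordering of \cite{CC}. Its validity at all levels is known. It subtracts the poles in the coordinate $\tau$, because $\sum_n n^ae^{-nw}=a!/w^{a+1}+\zeta(-a)+O(w)$, and a primary field has the same form in every coordinate \cite{Zhu}. Thus $P_N^K$ is the space of solutions of Eq.\eqref{CA} with derivatives of order at most $K$.

\subsection{Statement of the Results}

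\noindent\textbf{Theorem 1.} \emph{If $N<(K+1)(K+2)/2$, a solution $\psi\in P_N$ is determined by its monomials in $x_1,\dots,x_K$. For $K\le24$ this fails at $N=(K+1)(K+2)/2$.}

\medskip
Let $d(N)$ be the least $K$ such that every state in $P_N$ differs from a state in $P_N^K$ by a null state. Define $\kappa\equiv(\sqrt{8N+1}-1)/2$, so that $N=\kappa(\kappa+1)/2$. Our main result is the following.

\medskip
\noindent\textbf{Theorem 2.} \emph{At every massive level,}
\begin{equation}
d(N)\le\lceil\kappa\rceil.\label{main}
\end{equation}
\emph{Moreover, $d(N)\ge\lfloor\kappa\rfloor$ for $N\le325$, and $d(N)>\sqrt N/3$ for all sufficiently large $N$.}

\medskip
The space $P_N^K$ is invariant under the compact little group $O(25)$, so the representatives can be chosen covariantly. The case $N=2$, $K=1$ of Theorem 1 is the relation $\epsilon_\mu=-\epsilon_{\mu\nu}k^\nu$ of \cite{CC}. Theorem 2 gives, for instance, $d(10)=4$, $d(55)=10$ and $d(325)=25$.

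\section{Invariants of Polynomial Curves}\label{III}

\subsection{Definitions}

A curve is a formal series $\xi(t)=\sum_{n\ge0}\xi_nt^n$ with $\xi_n\in\mathbb C^{26}$. The coefficient $\xi_n$ has weight $n$. We fix an integer $m\ge0$, called the index, and let the reparametrizations $t\to t+O(t^2)$ act on $\xi$ through the one-form $t^{m-1}\xi(t)\,dt$. They preserve $\xi_0$. For a fixed vector $e\ne0$ we consider two families.

\begin{itemize}
\item \emph{Free curves} are all curves with $\xi_0=e$. We choose a complement $W$ of $\mathbb Ce$ and write $\xi=pe+y$ with $y(t)\in W[[t]]$.
\item \emph{Null curves} are those with $\xi_0=e$ and $\xi(t)^2=0$, where $e^2=0$. They form a set $\mathcal N(e)$. We choose a null vector $\bar e$ with $e\cdot\bar e=1$, put $W=\{e,\bar e\}^\perp$, and write $\xi=pe+c\bar e+y$. Then $c=-y^2/2p$.
\end{itemize}

In both cases $p(0)=1$ and $y(0)=0$, and the coefficients $p_n,y_n$ with $n\ge1$ are independent coordinates. There is a unique parameter $u=t+O(t^2)$ in which $p$ becomes $1$. In this parameter $y$ becomes a series $A(u)$:
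\begin{equation}
u^{m-1}du=t^{m-1}p(t)\,dt,\qquad \frac{y(t)}{p(t)}=A(u)=\sum_{n\ge1}A_nu^n.\label{A}
\end{equation}
Each $A_n$ is a polynomial of weight $n$, linear in $y$, and equal to $y_n$ when $p=1$. The invariant polynomials are therefore exactly the polynomials in the components of the $A_n$.

A (free or null) \emph{relation of type $(m,K)$} is a nonzero invariant polynomial of definite weight which vanishes on all polynomial curves of degree at most $K$ in the family. It vanishes on the constant curve, so its weight is at least one. The scaling $y\to\lambda y$, $c\to\lambda^2c$ shows that its nonzero components of definite degree in $y$ are also relations.

\subsection{The Degree of a Relation}

\noindent\textbf{Lemma 1.} \emph{Let $m\ge1$. If a free or null relation of type $(m,K)$ is homogeneous of degree $\ell$ in $y$, then $\ell\ge K+1$.}

\medskip
\noindent\emph{Proof.} Suppose that $\sigma$ is such a relation with $\ell\le K$. It is not constant, so $\ell\ge1$. In the free case we give $W$ any nondegenerate quadratic form. For $z\in\mathbb C^\ell$ put
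\begin{equation}
q(t)=\prod_{j=1}^\ell(1-z_jt),\qquad p=q+\frac{tq'}{m},\qquad u=t\,q^{1/m}.\label{q}
\end{equation}
These satisfy the first of Eqs.\eqref{A}. For generic $z$ the polynomial $p$ has $\ell$ simple roots $r_j$. Take null vectors $v_j\in W$ and set
\begin{equation}
y(t)=\sum_{j=1}^\ell v_j\frac{t\,p(t)}{t-r_j}.
\end{equation}
Each $y(r_j)$ is null, so $p$ divides $y^2$. Hence $p$, $y$ and $-y^2/2p$ are polynomials of degree at most $\ell$, and $\sigma$ vanishes on this curve. Its invariants are
\begin{equation}
A_n=\sum_ja_{j,n}v_j,\qquad a_{j,n}\equiv[u^n]\frac{t}{t-r_j}.
\end{equation}

Write $\sigma=\sum_{\mathbf n}\sigma_{\mathbf n}(A_{n_1},\dots,A_{n_\ell})$, where the multilinear forms $\sigma_{\mathbf n}$ are symmetric under simultaneous permutations of indices and arguments. Rescaling the $v_j$ independently isolates the part linear in each of them:
\begin{equation}
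\sum_{\mathbf n}\sigma_{\mathbf n}(v_1,\dots,v_\ell)\prod_ia_{i,n_i}=0.
\end{equation}
Null vectors span $W$, so this holds for all $v_j\in W$. Fix the $v_j$ so that the numbers $C_{\mathbf n}=\sigma_{\mathbf n}(v_1,\dots,v_\ell)$ are not all zero. The roots may be numbered in any order, so
\begin{equation}
\sum_{\mathbf n}C_{\mathbf n}\prod_ia_{\pi(i),n_i}=0\quad\mbox{for every permutation }\pi.\label{rel}
\end{equation}

We now recover the $C_{\mathbf n}$ by integrating over $z$. Let $d$ be the differential in $z$, and define the one-forms
\begin{align}
\beta_n(s)&=[u^n]\,\frac{t\,\big[p(s)\,dq(t)-p(t)\,dq(s)\big]}{(s-t)\,p(t)},\label{beta}\\
\omega^i_{n,\gamma}&=\int_0^{1/z_i}\beta_n(s)\,s^{\gamma-1}q(s)^{\gamma/m-1}\,ds.\label{omega}
\end{align}
Here $dq(t)$ is taken at fixed $t$, before $t=t(u)$ is substituted. In Appendix \ref{A1} we show that for positive integers $n_i,\gamma_i$ these forms are continuous on the torus $\mathbb T=\{|z_1|=\dots=|z_\ell|=1\}$, and that
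\begin{equation}
\int_{\mathbb T}\omega^1_{n_1,\gamma_1}\wedge\dots\wedge\omega^\ell_{n_\ell,\gamma_\ell}=\prod_ih_{n_i}\delta_{n_i\gamma_i},\qquad h_n\ne0.\label{orth}
\end{equation}

For generic $z$ there is a partial fraction expansion $dq(t)/p(t)=\theta_0+\sum_j\theta_j/(t-r_j)$, with one-forms $\theta_j$. It gives
\begin{equation}
\beta_n(s)=\sum_{j=1}^\ell a_{j,n}\,\theta_j\,\frac{p(s)}{s-r_j}.
\end{equation}
The integrand of Eq.\eqref{orth} is thus a sum over $\pi$ of $\prod_ia_{\pi(i),n_i}$ times forms independent of $\mathbf n$. By Eq.\eqref{rel}, its sum against $C_{\mathbf n}$ vanishes at the generic points of $\mathbb T$. These points are dense, so the sum vanishes on all of $\mathbb T$. Eq.\eqref{orth} now gives $C_{\gamma_1\dots\gamma_\ell}=0$ for all $\gamma_i$, a contradiction. $\square$

\section{Determination of the Higher Polarization Tensors}\label{IV}

We first show that a free relation $\sigma$ of type $(m,K)$ with $m\ge1$ has weight
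\begin{equation}
w\ge\tfrac12(K+1)(K+2).\label{free}
\end{equation}
This holds for $K=0$. For $K\ge1$, let $L$ be the total degree of $\sigma$ in $\xi_1,\xi_2,\dots$. Lemma 1 gives $L\ge K+1$. The part of degree $L$ is
\begin{equation}
\sigma_L(\eta)=\lim_{\delta\to0}\delta^L\sigma(e+t\eta/\delta),
\end{equation}
where $\eta$ is an arbitrary curve.

The action of index $m$ on $t\eta$ is the action of index $m+1$ on $\eta$, so $\sigma_L$ is invariant with index $m+1$. It vanishes when $\deg\eta\le K-1$. Choose $e'\ne0$ such that its restriction to $\eta_0=e'$ is nonzero. This restriction is a free relation of type $(m+1,K-1)$ and weight $w-L$. Eq.\eqref{free} follows by induction on $K$.

Now let $K\ge1$, and suppose that $0\ne\psi\in P_N$ vanishes when $x_n=0$ for all $n>K$. Let $f$ be the part of $\psi$ of highest degree $L$ in the oscillators. By Eq.\eqref{Lp},
\begin{equation}
\sum_{j\ge1}(j+n)\,x_j\cdot\partial_{j+n}f=0,\qquad n\ge1.\label{cl}
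\end{equation}
This is invariance under the vector field $t^{n+1}\partial_t$ acting on $\sum_jx_jt^{j-1}dt$. So $f$ is an invariant of index $1$ of the curve $\xi_n=x_{n+1}$.

The polynomial $f$ depends on $x_1$. Indeed, let $x_J$ be the highest mode on which it depends, so that $J>K\geq1$. Eq.\eqref{cl} with $n=J-1$ reads $x_1\cdot\partial_Jf=0$. If $f$ were independent of $x_1$, this would force $\partial_Jf=0$.

For a suitable $e\ne0$, the restriction of $f$ to $x_1=e$ therefore has a nonzero term of degree less than $L$. This restriction is a free relation of type $(1,K-1)$ and weight $N-L$. Lemma 1 gives $L-1\ge K$, and Eq.\eqref{free} gives $N-L\ge K(K+1)/2$. Hence $N\ge(K+1)(K+2)/2$. Applied to the difference of two solutions, this proves the first statement of Theorem 1. The second is proved in section \ref{VC}.

\section{Removal of the Higher Derivatives}\label{V}

\subsection{Descent for Null Curves}

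The same descent works for null curves, but the constraint requires more care.

\medskip
\noindent\textbf{Lemma 2.} \emph{Let $m\ge0$ and $K\ge1$. If there is a null relation of type $(m,K)$ and weight $w$, there is one of type $(m+1,K-1)$ and weight at most $w-K$.}

\medskip
\noindent\emph{Proof.} Let $R$ be the polynomial ring in $\xi_1\in e^\perp$ and $\xi_2,\xi_3,\ldots\in\mathbb C^{26}$. The equations of $\mathcal N(e)$ are
\begin{equation}
E_n\equiv e\cdot\xi_n+Q_n(\xi)=0,\label{E}
\end{equation}
and $E_1=0$ is already imposed in $R$. Represent the relation by a polynomial $f\in R$ of weight $w$ and of the least possible total degree $L$.

Let $\mathcal B$ be the space of all $g\in R$ of weight $w$ and degree at most $L$ which are invariant on $\mathcal N(e)$ and vanish on its polynomial curves of degree at most $K$. This space is finite dimensional and contains $f$. It is preserved by the complex orthogonal transformations that fix $e$.

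Choose null vectors $e',\bar e'\in W$ with $e'\cdot\bar e'=1$. For $g\in\mathcal B$, let $g_L$ be its part of degree $L$, and define
\begin{equation}
\hat g(\eta)=g_L(\xi_1=\eta_0,\ \xi_2=\eta_1,\ \dots),\qquad\eta\in\mathcal N(e').
\end{equation}
This polynomial has weight $w-L$. We establish four properties.

\emph{(1) $\hat g$ is invariant with index $m+1$.} For $\eta\in\mathcal N(e')$ we have $\bar e'\cdot\eta=1+O(t)$ and $e\cdot\eta=O(t)$. The curve
\begin{equation}
\xi^\delta=\delta\,e+t\eta-\delta\,\frac{e\cdot\eta}{\bar e'\cdot\eta}\,\bar e'
\end{equation}
is null and starts at $\delta e$. Thus $\xi^\delta/\delta\in\mathcal N(e)$, and $\hat g(\eta)=\lim_{\delta\to0}\delta^Lg(\xi^\delta/\delta)$. The invariance of $g$ passes to the limit.

\emph{(2) $\hat g$ vanishes when $\deg\eta\le K-1$.} Set $\xi_n=0$ for $n>K$, and let $M$ be the number of remaining variables of $R$. Consider the variety of pairs $(\delta,\xi)$ with
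\begin{equation}
\delta\,e\cdot\xi_n+Q_n(\xi)=0,\qquad2\le n\le2K.
\end{equation}
Every component has dimension at least $M+2-2K$. By Appendix \ref{A2}, the part with $\delta=0$ has dimension $M+1-2K$. So the points with $\delta\ne0$ are dense. The polynomial $\delta^Lg(\xi/\delta)$ vanishes at those points. It therefore vanishes at $\delta=0$, where it equals $g_L$.

\emph{(3) Some $\hat g$ is nonzero.} The polynomial $f_L$ is not in the ideal $(Q_2,Q_3,\dots)$. Otherwise we could write $f_L=\sum Q_nb_n$ with homogeneous $b_n$, and $f-\sum E_nb_n$ would be a representative of lower degree.

By Appendix \ref{A2}, $\bar e'\cdot\xi_1$ is not a zero divisor modulo this ideal. After it is inverted, the equations $Q_n=0$ can be solved successively for $e'\cdot\xi_{n-1}$. Then $f_L$ becomes a nonzero Laurent polynomial in the remaining coordinates. Hence $f_L\ne0$ at some solution with $\bar e'\cdot\xi_1\ne0$.

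At this solution $\xi_1$ is null, orthogonal to $e$, and independent of $e$. By Witt's theorem there is an orthogonal map $O$ with $Oe=e$ and $Oe'=\xi_1$. Then $g=f\circ O$ has $\hat g\ne0$.

\emph{(4) Some nonzero $\hat g$ is homogeneous of degree at most $L$ in $y$.} Here $y$ is defined by $\eta=pe'+c\bar e'+y$. Take a unit vector $v\in W$ orthogonal to $e'$ and $\bar e'$. The group $SO(3,\mathbb C)$ of the span of $e',v,\bar e'$ acts on $\mathcal B$. Let $B_\lambda$ be the boost $e'\to\lambda e'$, $\bar e'\to\lambda^{-1}\bar e'$, and say that $g$ has charge $j$ if $g\circ B_\lambda=\lambda^jg$.

The unipotent subgroup fixing $e'$ preserves $\mathcal N(e')$, so it preserves the kernel of $g\mapsto\hat g$. Its generator sends the function $\bar e'\cdot\xi$, of charge $1$, to a multiple of $v\cdot\xi$. It is therefore the lowering operator. The highest weight vectors have charge $j\ge0$ and generate $\mathcal B$ under this operator. By (3), one of them has $\hat g\ne0$. For this $g$,
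\begin{equation}
\hat g(pe'+\lambda^2c\bar e'+\lambda y)=g_L(\lambda B_\lambda^{-1}\eta)=\lambda^{L-j}\hat g(\eta).
\end{equation}

This $\hat g$ is a null relation of type $(m+1,K-1)$. Lemma 1 gives $L\ge L-j\ge K$, so its weight $w-L$ is at most $w-K$. $\square$

\medskip
Applying Lemma 2 $K$ times leaves a relation whose weight is still at least one. Every null relation of type $(m,K)$ therefore has weight
\begin{equation}
w\ge K+(K-1)+\dots+1+1=\tfrac12K(K+1)+1.\label{null}
\end{equation}

\subsection{From the Fock Space to Null Curves}

Suppose that $d(N)>K\ge1$. We construct a null relation of type $(0,K)$ and weight $N$. Eq.\eqref{null} then gives $N>K(K+1)/2$, which proves Eq.\eqref{main}.

By assumption, the projection of $P_N^K$ to $T_N$ along the null states is not surjective. Hence some nonzero $\psi\in T_N$ is orthogonal to $P_N^K$. Let $I$ be the ideal generated by the $x_n$ with $n>K$. The inner product on $F_N$ is nondegenerate. The orthogonal complement of $F_N^K$ is $I\cap F_N$, and that of $\ker L_n$ is the image of $L_{-n}$.

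By Eq.\eqref{Lm}, $L_{-n}$ preserves $I$, and it vanishes modulo $I$ for $n>2K$. Therefore
\begin{equation}
\psi=\sum_{n=1}^{2K}L_{-n}\chi_n\pmod I\label{psi}
\end{equation}
for some polynomials $\chi_n$ in $x_1,\dots,x_K$.

Let $\bar e$ be the null vector of the DDF construction, normalized by $\bar e\cdot k=1$. Put $e=k-\frac12k^2\bar e$, which is null, and decompose
\begin{equation}
\xi(t)=e+\sum_{n\ge1}x_nt^n=pe+c\bar e+y.
\end{equation}
Assign grades $0,1,2$ to the independent variables $p_n,y_n,c_n$, respectively. Since $k\cdot x_n=c_n+\frac12k^2p_n$,
\begin{equation}
L_{-n}=E_n+(\mbox{terms preserving the grade}),\label{top}
\end{equation}
where $E_n$, defined in Eq.\eqref{E}, has grade $2$.

The DDF creation operators are the contour integrals of $\partial X^ie^{-in\bar e\cdot X}$, with $i$ along $W$. They act on polynomials in $p$ and $y$, which are annihilated by $\bar e\cdot\alpha_j$ for $j>0$. Apart from the shift of momentum and terms that lower the grade, they act as multiplication by
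\begin{equation}
[t^n]\ y^i(t)\exp\Big(-n\sum_{j\ge1}\frac{p_jt^j}{j}\Big).
\end{equation}
For $m=0$, Eq.\eqref{A} gives $u=t\exp(\sum_jp_jt^j/j)$ and $A_n={\rm Res}\ y\,u^{-n}dt/t$. So this multiplier is exactly $A_n^i$. The part of $\psi$ of highest grade $\ell$ is thus a nonzero polynomial $\sigma(A)$ of weight $N$.

From now on we work modulo $I$. Choose the $\chi_n$ in Eq.\eqref{psi} so that their maximal grade $a$ is as small as possible, and let $\chi_n^{(a)}$ denote their parts of grade $a$. We claim that $a\le\ell-2$. If not, Eq.\eqref{top} gives $\sum_nE_n\chi_n^{(a)}=0$. The $E_n$ form a regular sequence by Appendix \ref{A2}, so
\begin{equation}
\chi_n^{(a)}=\sum_rE_rb_{nr},\qquad b_{nr}=-b_{rn},
\end{equation}
with $b_{nr}$ of grade $a-2$. The Virasoro algebra now gives
\begin{equation}
\psi=\sum_nL_{-n}\Big(\chi_n-\sum_rL_{-r}b_{nr}\Big)+\sum_{n<r}(r-n)L_{-n-r}b_{nr}.
\end{equation}
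Every polynomial on which an outer $L$ acts has grade less than $a$. This contradicts the choice of $a$.

Taking the part of grade $\ell$ in Eq.\eqref{psi}, we obtain $\sigma=\sum_nE_n\chi_n^{(\ell-2)}$ modulo $I$. So $\sigma$ vanishes on the polynomial curves of degree at most $K$ in $\mathcal N(e)$. It is the required relation, and Eq.\eqref{main} is proved.

\subsection{Lower Bounds}\label{VC}

Let $N\le325$, $K=\lfloor\kappa\rfloor$ and $s=N-K(K+1)/2$. Then either $K\le24$, or $K=25$ and $s=0$. We can therefore choose independent complex vectors $\epsilon_1,\dots,\epsilon_K$ orthogonal to $k$, such that $\epsilon_1\cdot\epsilon_a=0$ for all $a$ if $s>0$. Consider the state of Weinberg's type \cite{W}
\begin{equation}
\psi=(\epsilon_1\cdot x_1)^s\det(\epsilon_a\cdot x_b)_{a,b=1}^K.
\end{equation}
It is annihilated by $k\cdot\partial_n$, by $\partial_i\cdot\partial_j$, and by $x_i\cdot\partial_j$ for $i<j$. Hence it is physical. Its norm is positive, because it contains only oscillators orthogonal to the timelike vector $k$.

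Every monomial of $\psi$ contains $x_K$, so $\psi$ is orthogonal to $F_N^{K-1}$. If $\psi-\phi$ were null with $\phi\in P_N^{K-1}$, we would have $\langle\psi|\psi\rangle=\langle\psi|\phi\rangle=0$. Thus $d(N)\ge\lfloor\kappa\rfloor$. The states with $s=0$ also prove the second statement of Theorem 1.

For large $N$ we compare dimensions. The Hardy--Ramanujan formula gives $\log\dim T_N=4\pi\sqrt N+O(\log N)$. For any $b>0$,
\begin{equation}
\dim F_N^K\le e^{bN}\prod_{n=1}^K(1-e^{-bn})^{-26}.
\end{equation}
Take $b=2\pi/\sqrt N$ and $K\le\sqrt N/3$. Bounding the sum of logarithms by an integral, we find
\begin{equation}
\frac{\log\dim F_N^K}{\sqrt N}\le2\pi+\frac{13}{\pi}\Big[\frac{\pi^2}{6}-{\rm Li}_2(e^{-2\pi/3})\Big].
\end{equation}
The first two terms of the series give ${\rm Li}_2(e^{-2\pi/3})>0.1269>\pi^2/78$, so the right side is a constant less than $4\pi$. Hence $\dim F_N^K<\dim T_N$ for large $N$. This completes the proof of Theorem 2.

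\section{Summary}\label{VI}

The two features of the first massive vertex operator found in \cite{CC} extend to all levels. The terms with derivatives of order at most $\lfloor\kappa\rfloor$ determine any solution of the conformal algebra, and all derivatives of order above $\lceil\kappa\rceil$ can be removed by null states. To obtain the whole spectrum at level $N$, it is enough to solve $L_1\psi=L_2\psi=0$ with the first $\lceil\kappa\rceil$ oscillators, keeping all 26 of their components. The same bound applies to each chiral half of the closed bosonic string.

Three questions remain open. We have not decided between $\lfloor\kappa\rfloor$ and $\lceil\kappa\rceil$ at non-triangular levels, although the known results at $N=2$ and $N=4$ give the lower value. At large $N$ we have only confined $d(N)/\sqrt N$ asymptotically between $1/3$ and $\sqrt2$. Finally, the proof gives no closed formula for the representatives.

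\appendix
\section{Auxiliary Results}

\subsection{The Orthogonality Relation}\label{A1}

We prove Eq.\eqref{orth}. In Eq.\eqref{omega} the path is $s=\varrho/z_i$, $0\le\varrho\le1$, and we use the principal power of each factor of $q(s)$. We work on the domain $\mathcal D_i$ where $z_i\ne0$ and $|z_j|\le|z_i|$ for all $j$.

\emph{Continuity.} The coefficients of $\beta_n(s)$ are polynomials in $s$ and $z$. On the path, $|1-z_js|\ge1-\varrho$ and $|q(s)|\le2^{\ell-1}(1-\varrho)$. Hence $p(s)$ and the coefficients of $dq(s)$ are $O(|q(s)|/(1-\varrho))$, locally uniformly in $z$. Expanding $1/(s-t)$ in $t/s$ in Eq.\eqref{beta} gives the same bound for $\beta_n(s)$ when $\varrho\ge1/2$.

For ${\rm Re}\,\gamma>0$ the integrand is therefore $O((1-\varrho)^{{\rm Re}\,\gamma/m-1})$ near $\varrho=1$, and $O(\varrho^{{\rm Re}\,\gamma-1})$ near $\varrho=0$. So $\omega^i_{n,\gamma}$ is continuous on $\mathcal D_i$, and holomorphic in $\gamma$ and in the interior of $\mathcal D_i$. For noninteger $\gamma$ we choose a local branch of $z_i^{-\gamma}$.

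\emph{Closedness.} Let $\Phi_n(s)=[u^n]\log(1-t(u)/s)$. This is a polynomial in $z$ and $1/s$; up to normalization and a constant term, it is a Faber polynomial. At fixed $u$, Eq.\eqref{q} gives $dt=-t\,dq(t)/(m\,p(t))$. It follows that
\begin{equation}
\beta_n(s)=m\,p(s)\,d\Phi_n-s\,dq(s)\,\partial_s\Phi_n.
\end{equation}
The function $U=s^\gamma q(s)^{\gamma/m}$ satisfies $\partial_sU=\gamma Up/(sq)$ and $dU=\gamma U\,dq/(mq)$. For large ${\rm Re}\,\gamma$ all endpoint terms vanish, and integration by parts gives
\begin{equation}
d\int_0^{1/z_i}\Phi_n\,\partial_sU\,ds=\int_0^{1/z_i}\big(d\Phi_n\,\partial_sU-\partial_s\Phi_n\,dU\big)\,ds=\frac\gamma m\,\omega^i_{n,\gamma}.
\end{equation}
So $\omega^i_{n,\gamma}$ is closed in the interior of $\mathcal D_i$. By analytic continuation, it is closed for all ${\rm Re}\,\gamma>0$.

\emph{Periods.} Let $\gamma$ be a positive integer. For $0\le\rho<1$, pull $\omega^i_{n,\gamma}$ back to $\mathbb T$ by the map that fixes $z_i$ and multiplies the other $z_j$ by $\rho$. These closed forms all have the same cohomology class, and they converge uniformly to $\omega^i_{n,\gamma}|_{\mathbb T}$ as $\rho\to1$. The integral in Eq.\eqref{orth} can therefore be computed with each factor replaced by its pullback at $\rho=0$.

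There $q=1-z_it$, and
\begin{equation}
\beta_n=dz_i\,[u^n]\frac{t}{p(t)}=dz_i\,[t^{n-1}](1-z_it)^{-1-n/m}=\frac{(1+n/m)_{n-1}}{(n-1)!}\,z_i^{n-1}dz_i,
\end{equation}
where $(a)_j$ is the rising factorial. The integral over $s$ equals $B(\gamma,\gamma/m)\,z_i^{-\gamma}$, with $B$ the beta function. This proves Eq.\eqref{orth}, with
\begin{equation}
h_n=2\pi i\,\frac{(1+n/m)_{n-1}}{(n-1)!}\,B(n,n/m).
\end{equation}

\subsection{Regularity of the Constraints}\label{A2}

We use the following standard facts \cite{Eis}. Polynomials of definite positive weight whose initial monomials are pairwise coprime form a regular sequence, in any order. For a regular sequence $g_1,\dots,g_r$, the zero set has codimension $r$, and no member is a zero divisor modulo the others. Also, $\sum g_n\chi_n=0$ implies $\chi_n=\sum_jg_jb_{nj}$ with $b_{nj}$ antisymmetric.

Set $\xi_n=0$ for $n>K$. Choose a nondegenerate three-dimensional subspace orthogonal to $e,\bar e,e',\bar e'$, with quadratic form $(v^0)^2+2v^+v^-$. Give the coordinate $v^0_j$ of $\xi_j$ the cost $j^2$, the coordinates $v_j^\pm$ the costs $(j\pm\frac12)^2$, and the coordinates on the orthogonal complement the cost $j^2+1$. The cost of a monomial is the sum of the costs of its factors. We take the cheapest monomial as the initial one.

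For $2\le n\le2K$, both $Q_n$ and $E_n$ have a unique cheapest monomial, of cost $n^2/2$:
\begin{equation}
(v^0_{n/2})^2\quad(n\mbox{ even}),\qquad v^+_{(n-1)/2}\,v^-_{(n+1)/2}\quad(n\mbox{ odd}).
\end{equation}
These monomials are pairwise coprime, and involve neither $E_1=e\cdot\xi_1$ nor $\bar e'\cdot\xi_1$. Hence
\begin{equation}
(E_1,\dots,E_{2K})\qquad\mbox{and}\qquad(e\cdot\xi_1,\ \bar e'\cdot\xi_1,\ Q_2,\dots,Q_{2K})
\end{equation}
are regular sequences. The statement without truncation, used in step (3) of Lemma 2, follows by taking $K$ larger than the weights involved.

\begin{thebibliography}{99}
\bibitem{CC} C.-T. Chan and W.-M. Chen, \emph{Massive vertex operators and conformal algebra of the bosonic open string theory in flat space-time}, arXiv preprint (July 2009).
\bibitem{DDF} E. Del Giudice, P. Di Vecchia and S. Fubini, Ann. Phys. \textbf{70}, 378 (1972).
\bibitem{NG} R. C. Brower, Phys. Rev. D \textbf{6}, 1655 (1972); P. Goddard and C. B. Thorn, Phys. Lett. B \textbf{40}, 235 (1972).
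\bibitem{W} S. Weinberg, Phys. Lett. B \textbf{156}, 309 (1985).
\bibitem{SY} R. Sasaki and I. Yamanaka, Phys. Lett. B \textbf{165}, 283 (1985).
\bibitem{MV} J. L. Ma\~nes and M. A. H. Vozmediano, Nucl. Phys. B \textbf{326}, 271 (1989).
\bibitem{MS} C. Markou and E. Skvortsov, arXiv:2309.15988.
\bibitem{BM} T. Basile and C. Markou, arXiv:2405.18467; arXiv:2606.04088.
\bibitem{BFP} B. Bucciotti, F. Figueroa and G. L. Pimentel, arXiv:2511.07524.
\bibitem{KL} H.-C. Kao and J.-C. Lee, arXiv:hep-th/0212196.
\bibitem{Lee} J.-C. Lee, arXiv:hep-th/0302123.
\bibitem{Dem} J.-P. Demailly, Proc. Sympos. Pure Math. \textbf{62}, Part 2, 285 (1997).
\bibitem{Mer} J. Merker, arXiv:0710.2393.
\bibitem{FF} B. L. Feigin and D. B. Fuchs, Funct. Anal. Appl. \textbf{14}, 201 (1980).
\bibitem{FKK} B. Feigin, A. Kanel-Belov and A. Khoroshkin, arXiv:2211.08510.
\bibitem{Zhu} Y. Zhu, J. Amer. Math. Soc. \textbf{9}, 237 (1996).
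\bibitem{Eis} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry} (Springer, 1995), Chapters 15, 17 and 18.
\end{thebibliography}

\end{document}
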